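# The super-resonance set of an almost periodic Schrödinger operator: its dimension and its exact description

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parnovski and Shterenberg studied the integrated density of states of $-d^2/dx^2+\varepsilon V$ for smooth quasi-periodic $V$ with Diophantine frequencies. They showed that it has a complete expansion in powers of $\varepsilon$ outside a null set of energies, the super-resonance set, and they asked for the dimension of this set. We prove that its Hausdorff dimension is zero, with no Diophantine condition and with infinitely many independent frequencies allowed. We give necessary and sufficient conditions for membership in the set. For regularly decaying coefficients we compute the exact order at which the expansion fails. We also show that no finite smoothness suffices.

## 1. Introduction

Let $H_\varepsilon=-d^2/dx^2+\varepsilon V$ on $\mathbb R$, where $V\not\equiv0$ is real and
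$$V=\sum_{\theta\in\mathbb R}v_\theta e_\theta,\qquad e_\theta(x)=e^{2i\theta x},\qquad \sum|v_\theta|<\infty .$$
Put $\tau=v_0$, and let $\Gamma$ be the countable group generated by $\{\theta:v_\theta\neq0\}$. For $k>0$ put
$$\rho(\varepsilon)=\rho(k,\varepsilon)=\pi N(k^2;H_\varepsilon),$$
where $N$ is the integrated density of states. By [JM], $\rho$ is the rotation number and is continuous in $(k,\varepsilon)$.

A *power sum* is a finite linear combination of real powers of $\varepsilon$. Call $a$ *admissible* if $\rho=P+O(\varepsilon^a)$ as $\varepsilon\downarrow0$ for some power sum $P$. Let $\alpha(k)$ be the supremum of the admissible $a$. The *super-resonance set* is
$$\mathcal S=\{k>0:\alpha(k)<\infty\}.$$
It consists of the $k$ at which there is no complete power expansion.

Call $V$ *smooth Diophantine* if its frequencies lie in $\omega\cdot\mathbb Z^d$, where $|n\cdot\omega|\ge c|n|^{-\ell}$ for $n\ne0$, and $v_{n\cdot\omega}$ decays faster than every power of $|n|$.

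### Previous results

The best results I know are those of Parnovski and Shterenberg [PS]:

- For trigonometric polynomials, $\mathcal S$ is empty.
- For smooth Diophantine $V$, it has measure zero.
- If in addition $V$ is not periodic and all its non-constant Fourier coefficients are non-zero, then $\mathcal S$ is uncountable.

They ask for the dimension of $\mathcal S$ and suggest that it may depend on the smoothness of $V$.

Related work concerns gap edges as functions of the coupling [BPS] and stability for Cantor sets of couplings [GCB]. At fixed coupling, resonance exponents govern the local behaviour of spectral measures [LYZ], and logarithmic Hausdorff measures describe the resonant energies [CLWZ]. Those two papers are conceptual precedents for Theorems 3 and 4, but they concern a different quantity.

### New results

Write $R(u,w)=\operatorname{sgn}(u)\sqrt{\max(u^2-|w|^2,0)}$ and $\kappa_1=-\tau/(2k)$.

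**Theorem 1 (arbitrary frequencies).**

(a) For every $k>0$, $\ \rho=k+\frac{\varepsilon}{2k}R(-\tau,v_k)+o(\varepsilon)$.

(b) Suppose that
$$\sum|v_\theta|^t<\infty\quad\text{for every }t>0.\tag{1.1}$$
Then $\rho$ has a complete expansion in integer powers for all $k$ outside a set of Hausdorff dimension zero. In particular $\dim_H\mathcal S=0$.

(c) If $\{\theta:v_\theta\ne0\}$ is dense in an open interval $I\subset(0,\infty)$, then $\alpha(k)=1$ on a residual subset of $I$.

Condition (1.1) holds for every smooth quasi-periodic potential, including those with Liouville frequencies.

Part (a) corrects one clause of [PS]. Theorem 4.10 there (arXiv version) asserts that for $\tau\ne0$ even an expansion with remainder $o(\varepsilon)$ can fail. By (a) such an expansion always exists, and (c) is the correct replacement.

**Theorem 2 (a criterion).** Let $V$ be smooth Diophantine with $\tau\neq0$. Then $\mathcal S\cap\omega\cdot\mathbb Z^d=\emptyset$. For $k\notin\omega\cdot\mathbb Z^d$, we have $k\notin\mathcal S$ if and only if
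$$y'-2iky=\frac{i\varepsilon V}{2k}(1-y)^2\tag{1.2}$$
has a formal solution $y=\sum_{p\ge1}\varepsilon^py_p$ with every $y_p$ smooth. Here *smooth* means having frequencies in $\omega\cdot\mathbb Z^d$ and rapidly decreasing coefficients.

To compute $\alpha(k)$ we need some definitions. Put
$$\mu_p(\theta)=\sum_{\theta_1+\dots+\theta_p=\theta}|v_{\theta_1}\cdots v_{\theta_p}|,\qquad \nu_m=\mu_1+\dots+\mu_m .$$
These functions are even.

- $V$ is *regular* if $\mu_p(\theta)\le C_{p,t}|v_\theta|^t$ for all $p$, all $0<t<1$ and all $\theta\ne0$.
- $V$ is *$K$-separated* if $\sum_{I}\nu_m-\max_I\nu_m\le C_m|I|^K$ for all $m$ and all intervals $I$. It is *separated* if this holds for every $K$.

Smooth Diophantine potentials are separated, since all but at most one of the $n$ with $n\cdot\omega\in I$ satisfy $|n|\ge c|I|^{-1/\ell}$. For exponentially decaying coefficients, the same argument needs only $|n\cdot\omega|\ge e^{-o(|n|)}$.

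A quasi-periodic $V$ is regular if $v_{n\cdot\omega}\neq0$ for $n\neq 0$ and $\log(1/|v_{n\cdot\omega}|)\sim\phi(n)$, where $\phi$ is subadditive and $\phi(n)/\log|n|\to\infty$. Indeed, then $|v_{n\cdot\omega}|\le C_te^{-t\phi(n)}(1+|n|)^{-d-1}$, and hence $\mu_p(n\cdot\omega)\le C_{p,t}e^{-t\phi(n)}$. This covers analytic and Gevrey decay rates, with arbitrary phases.

For $k\notin\Gamma$ define
$$\gamma_\pm=\liminf_{\theta\to k\pm0}\frac{\log|v_\theta|}{\log|\theta-k|}\in[0,\infty],\qquad\gamma=\min(\gamma_+,\gamma_-).$$
The quotient is $+\infty$ when $v_\theta=0$. Put $\alpha_0=1/(1-\gamma)$ if $\gamma<1$, and $\alpha_0=\infty$ otherwise. Thus $q<\alpha_0$ is equivalent to $q<1+q\gamma$.

When $\rho-k\sim\kappa\varepsilon^q$ with $\kappa\ne0$, write $\gamma_{\rm in}=\gamma_{\operatorname{sgn}\kappa}$ for the exponent on the side into which $\rho$ moves. Write $\gamma_{\rm out}$ for the other one.

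**Theorem 3 (the exact order).** Let $V$ be regular and separated, and assume (1.1). Then $\mathcal S\cap\Gamma=\emptyset$. For each $k\notin\Gamma$ exactly one of the following holds.

(I) $\rho-k=O(\varepsilon^a)$ for all $a<\alpha_0$, and $\alpha(k)=\alpha_0$.

(II) $\rho-k\sim\kappa\varepsilon^q$ with $\kappa\neq0$ and an integer $1\le q<\alpha_0$, and
$$\alpha(k)=\min\{1+q\gamma_{\rm in},\ 2-q+2q\gamma_{\rm out}\}.$$

In particular, if $\tau\ne0$ then $\mathcal S=\{k\notin\Gamma:\gamma<\infty\}$ and
$$\alpha(k)=1+\min\{\gamma_{\rm in},2\gamma_{\rm out}\}.\tag{1.3}$$
If $\tau=0$ and $\gamma\le\frac12$, then (I) holds. If $\tau=0$ and $\gamma>\frac12$, the series
$$\kappa_2(k)=\frac1{8k^2}\sum_\theta\frac{|v_\theta|^2}{\theta-k}$$
converges absolutely. When its sum is non-zero, (II) holds with $q=2$ and $\kappa=\kappa_2(k)$.

*Example.* Let $\tau>0$, $|n\cdot\omega|\ge e^{-o(|n|)}$ and $0\neq|v_{n\cdot\omega}|=e^{-(h+o(1))|n|}$ with $h>0$. Let $\beta_\pm$ be the upper limit of $|n|^{-1}\log|k-n\cdot\omega|^{-1}$ over those $n$ with $\pm(n\cdot\omega-k)>0$. Then for every $k\notin\Gamma$,
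$$\alpha(k)=1+\min\{h/\beta_-,\ 2h/\beta_+\}.$$

For the last theorem let $d\ge2$, let the frequencies lie in $\omega\cdot\mathbb Z^d$, and consider the condition
$$|n\cdot\omega|\ge cQ^{1-d}\quad\text{for all }0<|n|\le Q,\tag{1.4}$$
with $c>0$ fixed. The vector $\omega$ is *non-singular* if (1.4) holds for arbitrarily large $Q$. This is true for almost every $\omega$, and for every rationally independent $\omega$ when $d=2$. It is *badly approximable* if (1.4) holds for all $Q$.

**Theorem 4 (dependence on smoothness).**

(a) Let $\omega$ be Diophantine and non-singular. Suppose $e^{-C|n|^b}\le|v_{n\cdot\omega}|\le e^{-c|n|^b}$ for large $|n|$, where $b>0$. For the gauge $(\log1/t)^{-u}$, the Hausdorff measure of $\mathcal S$ is zero if $u>(d-1)/b$. It is infinite in every subinterval of $(0,\infty)$ if $0<u\le(d-1)/b$.

(b) Let $\omega$ be badly approximable and $|v_{n\cdot\omega}|\asymp(1+|n|)^{-s}$ for all $n$, where $s>d$. Put $K=s/(d-1)$. Then (1.3) holds and $\alpha(k)\le1+K$ for **every** $k\notin\Gamma$. Moreover
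$$\dim_H\{k:\alpha(k)\le1+g\}=g/K\qquad(0\le g\le K).$$

By (b), condition (1.1) cannot be replaced by summability for a single exponent $t$, or by any finite smoothness.

Only positive energies are treated. For $\tau=0$ and irregular coefficients we determine the size of $\mathcal S$ as above, but not the set itself.

## 2. A normal form

Eliminating non-resonant terms and comparing with a constant system are standard ideas [MP, E, HY], analogous to the gauge transform of [PS]. We prove the version we need.

Let $\mathcal W$ be the algebra of series $f=\sum\hat f(\theta)e_\theta$ with $\|f\|=\sum|\hat f(\theta)|<\infty$. A pair $(f,g)\in\mathcal W^2$ acts by $z\mapsto fz+g\bar z$. Composition is given by
$$(f,g)(f_*,g_*)=(ff_*+g\bar g_*,\ fg_*+g\bar f_*),$$
and the norm $\|f\|+\|g\|$ is submultiplicative.

Let $\psi\neq0$ be a real solution of $H_\varepsilon\psi=k^2\psi$, and put $z=\psi'+ik\psi$. Then
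$$z'=ikz+\varepsilon Fz,\qquad F=(-iW,iW),\quad W=V/(2k),$$
and $\rho=\lim_{x\to\infty}x^{-1}\arg z(x)$.

For each $p\ge1$ choose sets $\Lambda^0_p,\Lambda^1_p\subset\mathbb R$ of *retained* frequencies. Define $X_p=(f_p,g_p)$, $G_p$ and $Y_p$ recursively:
$$X_1=F,\qquad X_p=FY_{p-1}-\sum_{j=1}^{p-1}Y_jG_{p-j},\tag{2.1}$$
$$G_p=\Big(\sum_{\theta\in\Lambda_p^0}\hat f_p(\theta)e_\theta,\ \sum_{\theta\in\Lambda_p^1}\hat g_p(\theta)e_\theta\Big),\qquad 
Y_p=\Big(\sum_{\theta\notin\Lambda_p^0}\frac{\hat f_p(\theta)e_\theta}{2i\theta},\ \sum_{\theta\notin\Lambda_p^1}\frac{\hat g_p(\theta)e_\theta}{2i(\theta-k)}\Big).$$
Terms with zero numerator are omitted. With $J=(ik,0)$ we have
$$Y_p'-[J,Y_p]+G_p=X_p.\tag{2.2}$$

Suppose $Y_1,\dots,Y_m\in\mathcal W^2$. Put $Y=\sum_{p\le m}\varepsilon^pY_p$ and $G=\sum_{p\le m}\varepsilon^pG_p$, and suppose $\|Y\|\le\frac12$. By (2.1) and (2.2), the substitution $z=(1+Y)\zeta$ gives
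$$\zeta'=ik\zeta+(G+E)\zeta,\qquad E=(1+Y)^{-1}\Big(\varepsilon^{m+1}FY_m-\sum_{i,j\le m<i+j}\varepsilon^{i+j}Y_iG_j\Big).\tag{2.3}$$
Since $\arg z-\arg\zeta$ is bounded, $\zeta$ has rotation number $\rho$.

**Lemma 2.1.** Suppose $\|G+E-(\lambda+iA,Be_\theta)\|\le\eta$, where $\lambda,A\in\mathbb R$ and $B\in\mathbb C$. Then for some real $e$ with $|e|\le\eta$,
$$\rho=\theta+R(k-\theta+A+e,B).\tag{2.4}$$
Consequently, with the convention $0/0=0$,
$$\rho=k+A+e+D,\qquad |D|\le\frac{|B|^2}{|\rho-\theta|+|B|}.\tag{2.5}$$
If $\rho\ne\theta$, then $|D|$ is at least half of this bound.

*Proof.* The angle $\varphi=\arg\zeta-\theta x$ satisfies
$$|\varphi'-(k-\theta+A)-\operatorname{Im}(Be^{-2i\varphi})|\le\eta.$$
The autonomous equation $\varphi'=u+\operatorname{Im}(Be^{-2i\varphi})$ has rotation number $R(u,B)$, which is continuous in $u$. Scalar comparison and the intermediate value theorem give (2.4).

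Put $u=k-\theta+A+e$ and $D=R(u,B)-u$. If $\rho=\theta$, then $|D|=|u|\le|B|$. Otherwise
$$|D|=\frac{|B|^2}{\sqrt{(\rho-\theta)^2+|B|^2}+|\rho-\theta|}.\qquad\square$$

**Proposition 2.2.** Fix $k$ and $m$. Let $0<\sigma<1$ and $|\theta-k|<\sigma$, and put
$$T=\sum_{0<|\theta'|<\sigma}\nu_m(\theta')+\sum_{|\theta'-k|<\sigma,\ \theta'\ne\theta}\nu_m(\theta').$$
There are polynomials $A=\sum_{p=1}^mA_p\varepsilon^p$ (real) and $B=\sum_{p=1}^mB_p\varepsilon^p$ with
$$A_1=\kappa_1,\qquad B_1=\frac{iv_\theta}{2k},\qquad|A_p|\le C\sigma^{1-p},\qquad|B_p|\le C\sigma^{1-p}\mu_p(\theta),$$
such that the conclusions of Lemma 2.1 hold for $0\le\varepsilon\le c\sigma$, with
$$|e|\le C\varepsilon\big(T+(\varepsilon/\sigma)^m\big).$$
The constants depend only on $V,k,m$.

*Proof.* Retain $\Lambda_p^0=(-\sigma,\sigma)$ and $\Lambda_p^1=(k-\sigma,k+\sigma)$. By induction, the coefficients of $X_p$ and $Y_p$ at $\theta'$ are at most $C\sigma^{1-p}\mu_p(\theta')$ and $C\sigma^{-p}\mu_p(\theta')$ respectively. Hence $\|Y\|\le\frac12$ and $\|E\|\le C\varepsilon(\varepsilon/\sigma)^m$. Apply Lemma 2.1 with $A_p=\operatorname{Im}\hat f_p(0)$ and $B_p=\hat g_p(\theta)$. $\square$

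We also record $A_2$. The first component of $Y_1G_1$ has mean zero, because retained and eliminated frequencies are disjoint. In $FY_1$, the contribution of the first component of $Y_1$ cancels under $\theta'\mapsto-\theta'$. What remains is
$$A_2=\frac1{8k^2}\sum_{|\theta'-k|\ge\sigma}\frac{|v_{\theta'}|^2}{\theta'-k}.\tag{2.6}$$

For $K$-separated $V$ we shall use two facts.

**(W1)** If $\theta$ maximises $\nu_m$ on $(k-\sigma,k+\sigma)$, then $T\le C\sigma^K$. For the first sum in $T$ this uses that $\nu_m$ is even. Moreover, a point $\theta$ of this interval with $|v_\theta|>C\sigma^K$ must be the maximiser.

**(W2)** If $k\notin\Gamma$, there are arbitrarily small *quiet scales* $\sigma$, meaning that $\sum_{|\theta'-k|<\sigma}\nu_m(\theta')\le C\sigma^K$. To find one, let $\theta_*$ maximise $\nu_m$ on a small interval centred at $k$. If $\nu_m(\theta_*)=0$ there is nothing to prove. Otherwise take $\sigma=|\theta_*-k|>0$ and apply separation to $[k-\sigma,k+\sigma]$.

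## 3. Proof of Theorem 1

**Part (a).** Apply Proposition 2.2 with $m=1$, $\theta=k$ and $\sigma=\sqrt\varepsilon$. Summability gives $T\to0$, so $e=o(\varepsilon)$. Now use the homogeneity and continuity of $R$.

It follows that if $k\notin\Gamma$ and $\rho=P+O(\varepsilon^a)$ with $a>1$, then
$$P=k+\kappa_1\varepsilon+(\text{powers with exponents}>1).\tag{3.1}$$

**Lemma 3.1.** Assume (1.1).

(i) Suppose $k\notin\Gamma$ and
$$\mu_p(\theta)\le C_{p,M}|\theta-k|^M\quad\text{for all }p,M\text{ and all }\theta\ne k.\tag{3.2}$$
Then $\rho$ has a complete expansion in integer powers.

(ii) If $V$ is separated and $k\in\Gamma$, then $\rho$ has a complete expansion in powers of $\varepsilon^{1/2}$.

*Proof.* For $0<\eta\le1$ we have $\sum\mu_p^\eta\le(\sum|v_\theta|^\eta)^p<\infty$. Also $\mu_i(\theta')\mu_j(\theta-\theta')\le\mu_{i+j}(\theta)$. Therefore
$$\mu_i^t*\mu_j^t\le C\mu_{i+j}^{t-\eta}\qquad(0<\eta<t<1).\tag{3.3}$$

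(i) Retain $\Lambda^0_p=\mathbb R$ and $\Lambda_p^1=\emptyset$. By (3.2), each divisor in $Y_p$ is at least $c_{p,\eta}\mu_p(\theta)^\eta$, for every $\eta>0$. By (3.3) and induction, the coefficients of $X_p$ and $Y_p$ are $O(\mu_p^t)$ for every $t<1$. So all $Y_p$ lie in $\mathcal W^2$. Equation (2.3) gives
$$(\arg\zeta)'=k+\sum_{p\le m}\varepsilon^p\operatorname{Im}f_p+O(\varepsilon^{m+1}).$$
Take the mean in $x$.

(ii) For large $m$ we have $\nu_m(k)>0$, and separation gives $\min\{\nu_m(k),\nu_m(\theta)\}\le C|\theta-k|^M$ for $\theta\ne k$. Hence (3.2) holds. It also holds with $0$ in place of $k$.

Retain $\Lambda_p^0=\{0\}$ and $\Lambda_p^1=\{k\}$. As in (i), all $Y_p$ lie in $\mathcal W^2$. Since $R$ is $\frac12$-Hölder on bounded sets, Lemma 2.1 gives
$$\rho=k+R(A(\varepsilon),B(\varepsilon))+O(\varepsilon^{(m+1)/2})$$
with polynomials $A,B$. For small $\varepsilon>0$, the middle term is either zero or plus or minus the square root of a polynomial. It is therefore a convergent series in $\varepsilon^{1/2}$, and $m$ is arbitrary. $\square$

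**Part (b).** Suppose $k\notin\Gamma$ violates (3.2). Then for some integers $p,M$,
$$|k-\theta|<\mu_p(\theta)^{1/M}\quad\text{for infinitely many }\theta.\tag{3.4}$$
Since $\sum\mu_p^{t/M}<\infty$ for all $t>0$, the set of such $k$ has dimension zero. Take the union over $p,M$ and add $\Gamma$.

**Part (c).** The sets
$$Z_j=\{k\in I:\ |\rho(k,\varepsilon)-k+\varepsilon\tau/(2k)|\le\varepsilon^{1+1/j}\ \text{ for }0<\varepsilon\le1/j\}$$
are closed in $I$. Take $\theta\in I$ with $v_\theta\ne0$. Put $y=|\tau|+1$ and $k_\varepsilon=\sqrt{\theta^2+\varepsilon y}$. Part (a), applied to $V-y$ at $\theta$, gives
$$\rho(k_\varepsilon,\varepsilon)-k_\varepsilon+\frac{\varepsilon\tau}{2k_\varepsilon}=\frac{\varepsilon}{2\theta}\big[R(y-\tau,v_\theta)-(y-\tau)\big]+o(\varepsilon).$$
The bracket is non-zero, so $k_\varepsilon\notin Z_j$ for small $\varepsilon$. Such $\theta$ are dense in $I$, so each $Z_j$ is nowhere dense. By (a) and (3.1), $\alpha=1$ on $I\setminus(\Gamma\cup\bigcup_jZ_j)$. $\square$

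## 4. Proof of Theorem 2

Formal Riccati series of this kind are used in [GCB]. The main point here is that their existence is necessary.

If $k\in\omega\cdot\mathbb Z^d$, the Diophantine condition gives (3.2), and Lemma 3.1 gives $k\notin\mathcal S$. Now let $k\notin\omega\cdot\mathbb Z^d$.

Suppose all $\Lambda^1_p$ are empty. Write the full formal series as $1+Y=(U,Z)$ and $G=(\chi,0)$. Then (2.1) and (2.2) read
$$U'+\chi U=-i\varepsilon W(U-\bar Z),\qquad Z'-2ikZ+\bar\chi Z=i\varepsilon W(\bar U-Z).$$
It follows that $y=Z/\bar U$ solves (1.2).

*Sufficiency.* With $\Lambda_p^0=\mathbb R$ we have $U=1$. Equation (1.2) determines its coefficients $y_p$ uniquely, so $Y_p=(0,y_p)$. If these are smooth, the proof of Lemma 3.1(i) gives a complete expansion.

*Necessity.* Suppose (1.2) has no smooth formal solution. Run the recursion with $\Lambda^0_j=\{0\}$ and $\Lambda^1_j=\emptyset$. By the computation above, there is a first $p$ for which $Y_p$ is not smooth.

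Then $X_p$ is smooth. So is the first component of $Y_p$, by the Diophantine condition. Hence there are $L$ and a sequence $|n|\to\infty$ such that
$$|w|\ge\delta|n|^{-L},\qquad\text{where }\theta=n\cdot\omega,\quad\delta=|\theta-k|,\quad w=\hat g_p(\theta).$$
Since $w$ decays rapidly, so does $\delta$. Thus $|n|=\delta^{-o(1)}$.

For each such $n$, rerun the recursion up to order $m=2p+2$, now with $\Lambda_j^1=[k-2\delta,k+2\delta]$ for $j\ge p$. This does not change $X_1,\dots,X_p$. If $n'\cdot\omega$ lies outside this interval, then
$$|n'\cdot\omega-k|\ge\tfrac23|(n'-n)\cdot\omega|\ge c|n|^{-\ell}(1+|n'|)^{-\ell}.$$
By induction, for every $M$, the coefficient of $X_j$ at $n'\cdot\omega$ is at most $C_{j,M}|n|^{\ell(j-1)}(1+|n'|)^{-M}$. For $Y_j$ the same bound holds with one more factor $|n|^\ell$.

Put $\varepsilon=t\delta/|\kappa_1|$ with $2\le t\le3$, and apply Lemma 2.1 with $A=\sum_{j\le m}\varepsilon^j\operatorname{Im}\hat f_j(0)$ and $B=\sum_{p\le j\le m}\varepsilon^j\hat g_j(\theta)$. Every frequency $n'\cdot\omega\ne\theta$ in the retained interval has $|n'|\ge c\delta^{-1/\ell}$, so together these contribute $O(\delta^M)$ for every $M$. Uniformly in $t$ we obtain
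$$|e|\le\delta^{2p+3-o(1)},\qquad A=\kappa_1\varepsilon+o(\delta),$$
$$B=\varepsilon^p\big(w+O(\delta|n|^{-L-1})\big)=\varepsilon^pw(1+o(1))=o(\delta).$$

Pass to a subsequence on which $\theta-k$ has constant sign. Expanding the square root in (2.4) gives
$$\rho-k-A=c_n\Big(\frac{t^{2p}}{t\pm1}+o(1)\Big),\qquad |c_n|\asymp\delta^{2p-1}|w|^2\ge\delta^{2p+1+o(1)}.$$

If $2p+2$ were admissible, $t^{2p}/(t\pm1)$ would be a uniform limit on $[2,3]$ of power sums with exponents in a fixed finite set. It would then be a power sum itself. But a power sum is an entire function of $\log t$, and this function has a pole. Hence $k\in\mathcal S$. $\square$

## 5. Upper bounds for the order

In this section $k\notin\Gamma$, and $\rho=P+O(\varepsilon^a)$ for a power sum $P$ and some $a>1$. In Lemma 5.1 and Proposition 5.2 we assume one of the following:

- **(H1)** $V$ is regular and $K$-separated for some $K>a-1$.
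- **(H2)** $V$ is separated and $a<2$.

For $v_\theta\neq0$ put
$$\Phi_\theta(\varepsilon)=\frac{\varepsilon^2|v_\theta|^2}{|\rho(\varepsilon)-\theta|+\varepsilon|v_\theta|}.$$
This is the size of the resonant correction $D$. The idea is that a power sum with exponents greater than $1$ grows superlinearly, so it cannot imitate a correction that grows at most linearly.

**Lemma 5.1.** Let $r_j\to0$, $\theta_j=k+O(r_j)$, $v_{\theta_j}\neq0$ and $\rho(r_j)\ne\theta_j$. Suppose that for fixed $C_0,\varepsilon_0>0$,
$$\Phi_{\theta_j}(\varepsilon)/\varepsilon\le C_0\,\Phi_{\theta_j}(r_j)/r_j\qquad(r_j\le\varepsilon\le\varepsilon_0).$$
Then $\Phi_{\theta_j}(r_j)=O(r_j^a)$.

*Proof.* Drop the indices, and suppose $\Phi(r)/r^a\to\infty$ along a subsequence. Then eventually $|v_\theta|\ge\Phi(r)/r\ge r^{a-1}$.

Choose $\eta\in(0,1)$ and $K$ with $(1-\eta)K>a-1$. Under (H2), choose $\eta>a-1$ first and then $K$. Take $m\ge a/\eta$ and $\sigma=r^{1-\eta}$. By (W1), Proposition 2.2 applies at $\theta$ with $T\le C\sigma^K$.

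Fix $t\ge1$. On $[r,2tr]$ we have $e=O_t(r^a)$ and
$$|B-B_1\varepsilon|\le C_t\,\varepsilon r^\eta\nu_m(\theta)=o(\varepsilon|v_\theta|).$$
Under (H1), the last step follows from regularity and $|v_\theta|\ge r^{a-1}$. Under (H2), it follows from $r^\eta=o(|v_\theta|)$.

For small $r$, Lemma 2.1 now gives
$$|D(r)|\ge c\,\Phi(r),\qquad \sup_{[tr,2tr]}|D|\le Ct\,\Phi(r),$$
with $c,C$ independent of $t$.

By (3.1), $P_*=P-k-A$ is a power sum with exponents in a fixed finite subset of $(1,\infty)$. Let $b>1$ be the least element of this set. Equivalence of norms on a finite-dimensional space gives
$$|P_*(r)|\le Ct^{-b}\sup_{[tr,2tr]}|P_*|.$$
Also $P_*=D+O_t(r^a)$ on $[r,2tr]$. Hence
$$c\,\Phi(r)\le Ct^{1-b}\Phi(r)+O_t(r^a).$$
Choosing $t$ large and then letting $r\to0$ gives a contradiction. $\square$

We shall use the following consequence. If $\varepsilon_j\downarrow0$ and $v_{\theta_j}\ne0$, then
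$$|\rho(\varepsilon_j)-\theta_j|\le\varepsilon_j|v_{\theta_j}|\ \text{ for all }j\quad\Longrightarrow\quad|v_{\theta_j}|=O(\varepsilon_j^{a-1}).\tag{5.1}$$
Indeed, $\rho(0)=k\ne\theta_j$, so $|\rho(r_j)-\theta_j|=r_j|v_{\theta_j}|$ for some $r_j\in(0,\varepsilon_j]$. Then $\theta_j=k+O(r_j)$, and $\Phi_{\theta_j}(\varepsilon)/\varepsilon\le|v_{\theta_j}|=2\Phi_{\theta_j}(r_j)/r_j$. So Lemma 5.1 applies.

**Proposition 5.2.**

(A) If $\rho-k=O(\varepsilon^a)$, then $a\le\alpha_0$.

(B) Otherwise $\rho-k\sim\kappa\varepsilon^q$ with $\kappa\ne0$ and real $1\le q<a$. In this case $q<\alpha_0$ and
$$a\le\min\{1+q\gamma_{\rm in},\ 2-q+2q\gamma_{\rm out}\}.$$

*Proof.* Write $\delta_j=|\theta_j-k|$ and $w_j=|v_{\theta_j}|$.

(A) Suppose $a>\alpha_0$. Take $\theta_j\to k$ with $w_j=\delta_j^{\gamma+o(1)}$, and put $\varepsilon_j=2\delta_j/w_j=\delta_j^{1-\gamma+o(1)}$. Then $\varepsilon_j^a=o(\delta_j)$, so the hypothesis of (5.1) holds for large $j$. It gives $2\delta_j=\varepsilon_jw_j=O(\varepsilon_j^a)=o(\delta_j)$, which is absurd.

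(B) The asymptotic form of $\rho-k$ follows from (3.1).

Suppose $\gamma_{\rm in}<\infty$. Take $\theta_j\to k$ on that side with $w_j=\delta_j^{\gamma_{\rm in}+o(1)}$. By continuity, $\rho(\varepsilon_j)=\theta_j$ for some $\varepsilon_j\asymp\delta_j^{1/q}$. So (5.1) gives $a\le1+q\gamma_{\rm in}$.

Suppose $\gamma_{\rm out}<\infty$. Take $\theta_j\to k$ on that side with $w_j=\delta_j^{\gamma_{\rm out}+o(1)}$, and put $r_j=\delta_j^{1/q}$. For $r_j\le\varepsilon\le\varepsilon_0$ we have $|\rho-\theta_j|=\delta_j+|\rho-k|\asymp\varepsilon^q$. Hence
$$\Phi_{\theta_j}(\varepsilon)/\varepsilon\asymp\frac{w_j^2}{\varepsilon^{q-1}+w_j},$$
and the right side is non-increasing in $\varepsilon$. Lemma 5.1 gives $\min\{r_jw_j,\ r_j^{2-q}w_j^2\}=O(r_j^a)$.

With $u=1+q\gamma_{\rm out}-q$, this says $a\le\max\{q+u,q+2u\}$. Since $a>q$, we get $u>0$ and $a\le q+2u$, which is the claimed bound.

Finally, both $1+q\gamma_{\rm in}$ and $1+q\gamma_{\rm out}$ exceed $q$. Hence $q<\alpha_0$. $\square$

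**Corollary 5.3.** If $V$ is separated, $k\notin\Gamma$ and $\gamma<\frac12$, then $\alpha(k)\le1+2\gamma$. In particular $k\in\mathcal S$.

*Proof.* Apply Proposition 5.2 under (H2) to any admissible $a\in(1,2)$. For $1\le q<\alpha_0<2$, the numbers $1+q\gamma$ and $2-q+2q\gamma$ are at most $1+2\gamma$. The same is true of $\alpha_0$. $\square$

## 6. Lower bounds, and proof of Theorem 3

**Proposition 6.1.** Let $V$ be regular and $K$-separated, and let $k\notin\Gamma$. Suppose $\rho-k=O(\varepsilon^b)$ with $1\le b<\min\{\alpha_0,1+K\}$. Then $\rho$ is a polynomial plus $O(\varepsilon^a)$ for every $a<\min\{1+K,1+b\gamma\}$.

If $\rho-k\sim\kappa\varepsilon^b$ with $\kappa\ne0$, the same holds for every
$$a<\min\{1+K,\ 1+b\gamma_{\rm in},\ 2-b+2b\gamma_{\rm out}\}.$$

*Proof.* We may assume that $a>0$ is not an integer. It suffices to find, for each small $r$, a polynomial $P_r$ of degree at most a fixed $m$ with $|\rho-P_r|\le Cr^a$ on $[0,r]$.

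This reduction is Campanato's argument. The coefficients of $P_r$ satisfy $|c_j(r)-c_j(r/2)|\le Cr^{a-j}$. Along dyadic $r$, those with $j<a$ converge with error $O(r^{a-j})$, and those with $j>a$ are $O(r^{a-j})$. Evaluating on $[r/2,r]$ gives the conclusion.

Choose finite $\gamma'_\pm\in(1-1/b,\gamma_\pm)$, a small $\eta>0$, and $m\ge(1+K)/\eta$. Put $r_1=r^{1-\eta}$ and $\sigma=r^{1-2\eta}$. Apply Proposition 2.2 at the maximiser $\theta$ of (W1).

Let $\delta=|\theta-k|$, and let $\gamma'$ be the exponent $\gamma'_\pm$ for the side on which $\theta$ lies. (If $\theta=k$, then $B=D=0$.) Separation and regularity give
$$|e|\le C\sigma^{1+K}\ \text{ on }[0,r_1],\qquad |B(\varepsilon)|\le C|\varepsilon|\delta^{\gamma'}\ \text{ for complex }|\varepsilon|\le r_1.$$

*Case $\delta\le\sigma^b$.* Take $P_r=k+A$. On $[0,r]$ we have $|D|\le|B|\le C\sigma^{1+b\gamma'}$.

Suppose in addition that $\rho-k\sim\kappa\varepsilon^b$ and that $\theta$ lies on the "out" side. Put $u=\max\{\varepsilon,\delta^{1/b}\}\le\sigma$. Then $|\rho-\theta|\ge cu^b$, so (2.5) gives
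$$|D|\le Cu^{2-b+2b\gamma'}\le C\sigma^{2-b+2b\gamma'}.$$

*Case $\delta>\sigma^b$.* On $[0,r_1]$, both $\rho-k$ and $e$ are $o(\delta)$. On the disc $|\varepsilon|\le r_1$ we have $|B|\le Cr^\eta\delta^{1/b+\gamma'}=o(\delta)$. By (2.5), $A=o(\delta)$ on $[0,r_1]$. Since $\deg A\le m$, the same holds on the disc.

Put $B^*(\varepsilon)=\overline{B(\bar\varepsilon)}$. The function
$$\Psi=\theta+(k-\theta+A)\sqrt{1-BB^*/(k-\theta+A)^2}$$
is then holomorphic and uniformly bounded on the disc. Since $|\partial_uR(u,B)|\le2$ for $|u|>2|B|$, (2.4) gives $|\rho-\Psi|\le2|e|$ on $[0,r]$.

Let $P_r$ be the Taylor polynomial of $\Psi$ of degree $m$. Cauchy's estimate gives $|\Psi-P_r|\le C(r/r_1)^m\le Cr^{1+K}$ on $[0,r]$.

In both cases the error is $O(r^a)$ once $\gamma'_\pm$ are close enough to $\gamma_\pm$ and $\eta$ is small enough. $\square$

**Proof of Theorem 3.** Lemma 3.1(ii) gives $\mathcal S\cap\Gamma=\emptyset$. For $k\notin\Gamma$ let
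$$q=\sup\{b:\rho-k=O(\varepsilon^b)\}\in[1,\infty].$$

If $q\ge\alpha_0$, then $\alpha\ge\alpha_0$. Both alternatives of Proposition 5.2 exclude an admissible $a>\alpha_0$. This is case (I).

If $q<\alpha_0$, apply Proposition 6.1 with $K$ large and $b\uparrow q$, or with $b=1$ if $q=1$. Since $1+q\gamma>q$, we find that $\rho$ is a polynomial plus $O(\varepsilon^a)$ for some $a>q$. Hence $q$ is an integer and $\rho-k\sim\kappa\varepsilon^q$ with $\kappa\ne0$. The second part of Proposition 6.1 and Proposition 5.2(B) now give matching bounds. This is case (II).

If $\tau\ne0$, then $q=1$ by Theorem 1(a). This gives (1.3), including the case $\gamma=0$.

If $\tau=0$, then (II) requires $2\le q<\alpha_0$, and hence $\gamma>\frac12$. When $\gamma>\frac12$, we have $|v_\theta|^2/|\theta-k|\le C|v_\theta|^t$ for some $t>0$, so $\kappa_2$ converges absolutely by (1.1).

Apply Proposition 2.2 with $m=2$, $\theta=k$ and $\varepsilon=\sigma^3$, along quiet scales with $K=4$. Then $B=0$ and $e=o(\varepsilon^2)$. By (2.6), $(\rho-k)/\varepsilon^2\to\kappa_2$ along this sequence. If $\kappa_2\neq0$, then $q\le2<\alpha_0$. So (II) holds with $q=2$ and $\kappa=\kappa_2$. $\square$

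## 7. Proof of Theorem 4

We use two tools.

**Density.** Suppose (1.4) holds for some $Q\ge1$, and let $|x|\le Q$. Then
$$|x-n\cdot\omega|\le CQ^{1-d}\quad\text{for some }|n|\le CQ.\tag{7.1}$$
Indeed, the convex body $\{\xi:|\xi|\le Q,\ |\xi\cdot\omega|\le Q^{1-d}\}$ has volume $\asymp1$, and its first successive minimum is bounded below. By Minkowski's second theorem, its last minimum is bounded above. So every translate of a fixed dilate contains a lattice point. Translate by $x\omega/|\omega|^2$.

In particular, for non-singular $\omega$, every $x\notin\omega\cdot\mathbb Z^d$ satisfies $|x-n\cdot\omega|\le C|n|^{1-d}$ infinitely often.

**Mass transference** [BV, Theorem 2]. Let $h$ be a gauge with $h(t)/t\uparrow\infty$ as $t\downarrow0$, and let $r_i\to0$. Suppose almost every real number lies in infinitely many of the intervals $(x_i-h(r_i),x_i+h(r_i))$. Then the set of points lying in infinitely many of the intervals $(x_i-r_i,x_i+r_i)$ has infinite $h$-measure in every interval.

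Note also that only $O(Q^{d-1})$ vectors with $|n|\le Q$ have $n\cdot\omega$ in a given bounded interval.

**Part (a).** In a sum of $p$ vectors equal to $n$, one has length at least $|n|/p$. Hence $\mu_p(n\cdot\omega)\le C_pe^{-c_p|n|^b}$. By (3.4), each $k\in\mathcal S\setminus\Gamma$ satisfies $|k-n\cdot\omega|<e^{-|n|^b/j}$ infinitely often, for some integer $j$. For $bu>d-1$, the sum of $|n|^{-bu}$ over $n\neq0$ with $n\cdot\omega$ in a bounded interval converges. So the measure is zero.

Conversely, suppose $k\notin\Gamma$ satisfies $|k-n\cdot\omega|<r_n:=e^{-3C|n|^b}$ infinitely often, where $C$ is the constant in the hypothesis. Then $\gamma\le\frac13$, so $k\in\mathcal S$ by Corollary 5.3. For $bu\le d-1$ we have $(\log1/r_n)^{-u}\ge c|n|^{1-d}$. Mass transference, applied to a large multiple of the gauge, gives infinite measure.

**Part (b).** Here $\tau\neq0$. Since $s>d$, we have $\mu_p(n\cdot\omega)\le C_p(1+|n|)^{-s}$, so $V$ is regular.

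The vectors $n$ with $n\cdot\omega$ in a short interval $I$ have mutual distances at least $Q=c|I|^{-1/(d-1)}$. All but at most one have $|n|\ge Q/2$, and these contribute $O(Q^{-s})=O(|I|^K)$ to $\sum_I\nu_m$. So $V$ is $K$-separated.

By (7.1), every short interval near $k$ of length $r$ contains a $\theta$ with $|v_\theta|\ge cr^K$. Hence $\gamma_\pm\le K$.

Proposition 6.1 with $b=1$ now gives "$\ge$" in (1.3); this is trivial if $\gamma=0$. Proposition 5.2 bounds every admissible $a<1+K$ by the right side of (1.3). It remains to prove that $\alpha(k)\le1+K$. We do this by finding intervals on which $\rho$ is constant.

*First conjugation.* Fix $\eta>0$ with $2K(1-\eta)-\eta>K$, and take $m>K/\eta$. Let $\sigma\to0$ through quiet scales, and define $r$ by $\sigma=r^{1-\eta}$. Choose $\theta$ with
$$(\theta-k)/\kappa_1\in[r,2r],\qquad|v_\theta|\ge cr^K.$$
Use the normal form of Proposition 2.2 at this $\theta$. For $\varepsilon\in[r/3,3r]$,
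$$A'(\varepsilon)=\kappa_1+o(1),\qquad cr^{1+K}\le|B|\le Cr\sigma^K,\qquad\|E\|=o(r^{1+K}).$$
Also $A=\kappa_1\varepsilon+o(r)$, so $k-\theta+A$ vanishes at a point of $[r/2,5r/2]$. Hence there is an interval $I_r\subset[r/3,3r]$ of length $c'r^{1+K}$ on which $|k-\theta+A|\le|B|/2$.

*Second conjugation.* Fix $\varepsilon\in I_r$, and let $\lambda+iA$ be the mean of the first component of $G$. Multiplying $\zeta$ by $e^{-\lambda x}$ does not change its argument. It turns (2.3) into
$$\zeta'=i\theta\zeta+\tilde F\zeta,\qquad\tilde F=G+E+(i(k-\theta)-\lambda,0).$$
Because $\sigma$ is quiet, $\|\tilde F\|\le Cr\sigma^K$.

Apply (2.3) once more with $m=1$, with $\theta$ in place of $k$ and $\tilde F$ in place of $\varepsilon F$. Retain the intervals of half-width $\sigma'=r^{1+\eta}$ around $0$ and $\theta$. This is allowed because $\|\tilde F\|/\sigma'\to0$. By the choice of $\eta$, the new error is at most
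$$2\|\tilde F\|^2/\sigma'=o(r^{1+K}).$$

Since $|v_\theta|/\sigma'^K\to\infty$, (W1) shows that the retained part of $\tilde F$ differs from $(i(k-\theta+A),Be_\theta)$ by at most
$$Cr\sigma'^K+\|E\|=o(r^{1+K}).$$
Lemma 2.1 therefore gives $\rho=\theta$ throughout $I_r$.

Now suppose $\rho=P+O(\varepsilon^a)$ with $a>1+K$. By (3.1), $P'\to\kappa_1\ne0$, so $P$ varies by at least $cr^{1+K}$ on $I_r$. But $P=\theta+O(r^a)$ there, a contradiction. This proves $\alpha\le1+K$, and with it (1.3).

*The dimension.* The case $g=K$ is now clear, so let $0\le g<K$.

If $k\notin\Gamma$ and $\alpha(k)\le1+g$, then $\gamma\le g$. So for each $g'>g$ we have $|k-n\cdot\omega|<|n|^{-s/g'}$ infinitely often. The natural cover bounds the dimension by $(d-1)g'/s=g'/K$. Let $g'\downarrow g$.

For the lower bound let $g>0$. Take the intervals of length $|n|^{-s/g}$ with one endpoint at $n\cdot\omega$, lying to its right if $\tau>0$ and to its left if $\tau<0$. A point $k\notin\Gamma$ in infinitely many of them has $\gamma_{\rm in}\le g$, and hence $\alpha(k)\le1+g$. Since $(|n|^{-s/g})^{g/K}=|n|^{1-d}$, mass transference applies with a large multiple of the gauge $t^{g/K}$. So the dimension is at least $g/K$. $\square$
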